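# Soliton Tomography beyond Linear Response: Eigenvalues of Sech Probes Determine Large Perturbations on the Whole Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perturbation added to a nonlinear pulse shifts its soliton eigenvalues, and an integrable channel carries these shifts unchanged to the detector. It was recently proposed [arXiv:2607.12339] to recover the perturbation by sweeping the amplitude of a sech-shaped probe. That reconstruction is numerical, uses first-order perturbation theory, and requires the perturbation to lie on one side of the probe. We treat the exact nonlinear problem for complex perturbations of any size on the whole line. First, we prove that the fundamental eigenvalue, recorded for two probe phases on any interval of sufficiently large amplitudes, determines a smooth perturbation uniquely. For one-sided perturbations one phase is enough. We bound the error for finitely many noisy measurements and show that its logarithmic dependence on the noise is unavoidable. Second, we prove that with a single phase, one eigenvalue per pulse at all large amplitudes determines any integrable, compactly supported perturbation up to its mirror image. The component that is invisible to linear response is thus fixed by the exact eigenvalues up to one overall sign.

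## I. Introduction

The inverse scattering transform (IST) assigns to a nonlinear pulse a set of complex eigenvalues, one for each soliton in it [1,2]. Their conservation makes them carriers of information [3], and their reaction to weak disturbances is described by IST perturbation theory [4]. The standard setting is the focusing nonlinear Schrödinger equation (NLSE)

$$iq_t+\tfrac12q_{xx}+|q|^2q=0. \tag{1}$$

Its soliton eigenvalues are the numbers $\lambda=\xi+i\eta$, $\eta>0$, for which the Zakharov–Shabat (ZS) system

$$\Phi_x=\begin{pmatrix}-i\lambda&q\\-q^*&i\lambda\end{pmatrix}\Phi,\qquad \Phi=(\phi_1,\phi_2)^T, \tag{2}$$

has a nonzero square-integrable solution.

Building on the fiber experiments of Ref. [5], Dremov, Mullyadzhanov and Gelash [6] proposed to use the eigenvalues for sensing. The same unknown perturbation $p$ is added to probes of known amplitude $A$,

$$q(x)=A\operatorname{sech}x+p(x), \tag{3}$$

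and the eigenvalues are measured after an arbitrary propagation distance. They linearized the eigenvalues in $p$ by means of response functions (RFs) and inverted the resulting integral equation numerically. Because the RFs have definite parity, they assumed $p=0$ for $x<0$ and suggested asymmetric probes for the general case. They did not establish uniqueness or an error bound.

The closest rigorous results that we know concern other operators or other data. The ground-state energy as a function of coupling determines certain central Schrödinger potentials [7]. Semiclassical spectra determine a generic well up to translation and reflection [8], although such asymptotic data can fail without genericity [9]. Resonances do not determine a compactly supported Dirac potential on the line [10], and the resonance problem on a Pöschl–Teller background is studied in Ref. [11]. Known backgrounds are also used to compensate for missing phase information [12]. In problem (3) the operator is not self-adjoint, and no resonances, norming constants or reflection data are given.

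In the first part of this work we replace the linearized equation of Ref. [6] by an exact identity. It gives global uniqueness and stability on the whole line from the fundamental solitons of the even probes $A\operatorname{sech}x$ and $iA\operatorname{sech}x$. In the second part we keep only positive probes and show that the sole remaining ambiguity is $p(x)\to p^*(-x)$. Neither result assumes that $p$ is small, symmetric, analytic or generic.

Three classical ideas enter the proofs. Testing a difference of potentials against products of eigenfunctions goes back to Borg [13]. Comparing the number of zeros of an entire function with its growth follows Hochstadt and Lieberman [14]. The link between exponential smallness and local agreement of potentials underlies the local Borg–Marchenko theorems [15,16].

## II. Theoretical background

We write $s=\operatorname{sech}x$, $\tau=\tanh x$, $p=\alpha+i\beta$ with real $\alpha,\beta$, and $\kappa=-i\lambda=\eta-i\xi$. With the Pauli matrices $\sigma_j$ and $J=i\sigma_2$, system (2) reads

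$$\Phi'=\left[\kappa\sigma_3+(As+\alpha)J+i\beta\sigma_1\right]\Phi. \tag{4}$$

This form also defines the problem for complex $A$. Let $T(x,y)$ be its transfer matrix from $y$ to $x$, and let $T_0$ be the same matrix for $p=0$. Both have unit determinant. A tilde marks the quantities of a second perturbation $\tilde p$, and $\Delta f=f-\tilde f$.

For integrable $p$, the Jost solutions satisfy $\Phi_-\sim e^{\kappa x}e_1$ at $-\infty$ and $\Phi_+\sim e^{-\kappa x}e_2$ at $+\infty$, where $e_1,e_2$ are the coordinate vectors. The eigenvalues are the zeros in $\eta>0$ of

$$a(\lambda,A)=\det(\Phi_-,\Phi_+). \tag{5}$$

Multiplying $q$ by a constant phase does not change the eigenvalues. Moreover, if $\Phi$ solves (4), then $\sigma_1\Phi(-x)$ solves it for the mirror image

$$p^\sharp(x)=p^*(-x). \tag{6}$$

Hence $p$ and $p^\sharp$ give the same eigenvalues. In particular, the linear response of every soliton vanishes on all perturbations with $p^\sharp=-p$.

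We often use the combinations $U=\phi_1-\phi_2$ and $V=\phi_1+\phi_2$. In the solvable case $p=0$ [17], their values for $\Phi_-$ at $x=0$ are

$$U_0=\frac{2^{1-k}\sqrt\pi\,\Gamma(k)}{\Gamma\!\left(\frac{k+A}2\right)\Gamma\!\left(\frac{k+1-A}2\right)},\qquad V_0=\frac{2^{1-k}\sqrt\pi\,\Gamma(k)}{\Gamma\!\left(\frac{k-A}2\right)\Gamma\!\left(\frac{k+1+A}2\right)}, \tag{7}$$

where $k=\kappa+\frac12$. Indeed, $y_\pm=e^{x/2}\phi_1\mp e^{-x/2}\phi_2$ satisfy $y_\pm''=[k^2-A(A\pm1)s^2]y_\pm$ and behave as $(1\pm A/k)e^{kx}$ at $-\infty$. They are therefore the Ferrers functions $(k\pm A)\Gamma(k)\mathsf P^{-k}_{\pm A}(-\tau)$, whose values at zero are given by Eq. 14.5.1 of Ref. [18].

Two groups of standard facts will be needed.

*Large spectral parameter* [2]. For an integrable potential, $T(x,y)$ is entire in $\kappa$ and $A$, and has exponential type in $\kappa$. As $|\kappa|\to\infty$ in $\operatorname{Re}\kappa\ge0$,

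$$a\to1,\qquad e^{-\kappa|x-y|}T(x,y)e_j\to e_j, \tag{8}$$

with $j=1$ for $x\ge y$ and $j=2$ for $x\le y$. In $\operatorname{Re}\kappa\le0$ the second limit holds with the opposite sign in the exponent and with $e_1,e_2$ exchanged.

*Cartwright–Levinson theorems* [19]. Let $f\not\equiv0$ be entire, of exponential type, and polynomially bounded on the real axis.

- **(C1)** Its nonzero zeros satisfy $\sum|\operatorname{Im}(1/z_j)|<\infty$.
- **(C2)** If $|f(z)|\le Ce^{b|\operatorname{Im}z|}$, then $f$ has at most $bR/\pi+o(R)$ zeros with $|z|\le R$ and $\operatorname{Re}z>0$.

## III. Reconstruction from the fundamental soliton

### A. Formulation of the inverse problem

Fix any $P>0$. Let $\mathcal P$ be the set of complex functions $p\in C^3(\mathbb R)$ that are bounded by $P$ together with their first three derivatives. For suitable $P$ it contains the Gaussian profiles considered in Ref. [6].

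We show below that there is a threshold $A_*$, depending only on $P$, such that for $A>A_*$ the pulse (3) has exactly one eigenvalue with $\eta\ge A-1+\alpha(0)$. This is the eigenvalue $\Lambda(A)$ of the tallest, or fundamental, soliton. Let $\Lambda_\perp(A)$ be the same quantity for the pulse $iA\operatorname{sech}x+p$. By phase invariance it is obtained by replacing $p$ with $-ip$. The data are $\mathbf\Lambda_p=(\Lambda,\Lambda_\perp)$.

**Theorem 1.** *Let $p,\tilde p\in\mathcal P$.*

*(a) Suppose that $\mathbf\Lambda_p=\mathbf\Lambda_{\tilde p}$ on some interval in $(A_*,\infty)$, or at distinct amplitudes $A_j\to\infty$ with $\sum1/A_j=\infty$. Then $p=\tilde p$ on the whole line.*

*(b) Fix $X>0$ and a compact interval $\mathcal I\subset(A_*,\infty)$. If $|\mathbf\Lambda_p-\mathbf\Lambda_{\tilde p}|\le\varepsilon\le\frac12$ at $M\ge2$ equally spaced amplitudes spanning $\mathcal I$, then*

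$$\int_{-X}^X|p-\tilde p|\,dx\le C\left[\left(\ln\frac1\varepsilon\right)^{-1/3}+M^{-1/6}\right], \tag{9}$$

*where $C$ depends only on $P$, $X$ and $\mathcal I$.*

*(c) For every $\varepsilon$ and $M$, some pair satisfying the hypothesis of (b) has the left side of (9) at least $c[(\ln1/\varepsilon)^{-4}+M^{-4}]$, with $c=c(P,X,\mathcal I)>0$.*

*(d) If $p=\tilde p$ for $x<0$, then (a) and (b) hold with the data $\Lambda$ alone.*

Part (d) corresponds to the one-sided setting of Ref. [6]. Part (b) bounds the error of any reconstruction that returns a member of $\mathcal P$ fitting the exact eigenvalues to within the noise.

### B. The fundamental soliton of a perturbed pulse

In this subsection and the next, constants depend only on $P$. We take $\kappa$ as the independent variable, in a half-plane $\eta\ge\eta_*\ge2$, and look for the amplitude in the form

$$\mathcal A(\kappa)=\kappa+\tfrac12-\alpha(0)-\nu(\kappa). \tag{10}$$

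Define

$$\alpha_0=\alpha-\alpha(0)s,\qquad F=\alpha_0/\tau+i\beta.$$

Since $\alpha_0(0)=0$, the function $F$ is bounded together with two derivatives. Put $c_\pm=\sqrt{(1\pm\tau)/2}$ and rotate the wave function by $\phi_1=c_-u+c_+v$, $\phi_2=-c_+u+c_-v$. Using $2c_+c_-=s$ and $c_\pm'=\pm sc_\mp/2$, we obtain

$$\begin{aligned}u'&=-(\kappa\tau+i\beta s)u+(2\kappa s+\tau F^*-\nu s)v,\\ v'&=(\kappa\tau+i\beta s)v-(\tau F-\nu s)u.\end{aligned} \tag{11}$$

Set $w=v/u=(F+Z)/2\kappa$ and $\nu=\omega/2\kappa$. The Riccati equation for $w$ becomes

$$Z'-2\kappa\tau Z=\omega s-H-R, \tag{12}$$

where

$$H=F'+sF(F-2i\beta),\qquad R=s(2F-2i\beta+Z)Z+\frac{(\tau F^*-\nu s)(F+Z)^2}{2\kappa}.$$

To solve it, introduce

$$(Kf)(x)=\int_x^{\pm\infty}\left[\frac{s(y)}{s(x)}\right]^{2\kappa}f(y)\,dy,\qquad \pm x>0,$$

so that $(Kf)'-2\kappa\tau Kf=-f$. This operator obeys

$$|Kf|\le C\eta^{-1/2}\|f\|_\infty,\qquad |Kf|\le C|\kappa|^{-1/2}\|f\|_{C^1}. \tag{13}$$

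By symmetry it suffices to check $x>0$. The first bound follows from $s(y)/s(x)\le s(y-x)$. For the second, let $\delta=|\kappa|^{-1/2}$. The interval $[x,x+\delta]$ contributes at most $\delta\|f\|_\infty$. On the rest we integrate by parts, using $s^{2\kappa}=-(s^{2\kappa})'/(2\kappa\tau)$. There the supremum and the total variation of $1/\tau$ are at most $C/\delta$, so this part contributes at most $C\|f\|_{C^1}/(|\kappa|\delta)$.

The linear equation $Z'-2\kappa\tau Z=\omega s-f$ has the bounded solution $Z=K(f-\omega s)$. It is continuous at $x=0$ exactly when $\omega=\int s^{2\kappa}f\,dx\big/\int s^{2\kappa+1}dx$. The denominator equals $\sqrt\pi\,\Gamma(\kappa+\frac12)/\Gamma(\kappa+1)$ and has modulus at least $c|\kappa|^{-1/2}$. Therefore

$$|\omega|+|\kappa|^{1/2}\|Z\|_\infty\le C\min\left\{\|f\|_{C^1},\ (|\kappa|/\eta)^{1/2}\|f\|_\infty\right\}. \tag{14}$$

We use the left side as a norm on pairs $(Z,\omega)$ and iterate with $f=H+R$. The function $H$ is bounded in $C^1$. On any fixed ball, $\|R\|_\infty$ and the Lipschitz constant of $R$ are $O(|\kappa|^{-1/2})$. For large $\eta_*$, the iteration thus maps a ball of fixed radius into itself and contracts by a factor $O(\eta^{-1/2})$, uniformly in $\xi$. The fixed point is analytic in $\kappa$, depends continuously on $p$ in the $C^3$ norm, and satisfies

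$$|Z|\le C|\kappa|^{-1/2},\qquad |\nu|+|w|\le C|\kappa|^{-1}. \tag{15}$$

Integrating the first equation of (11) with $u(0)=1$ gives

$$u=s^\kappa m(x)e^{r(x,\kappa)},\qquad m(x)=\exp\int_0^x\frac{\alpha_0(y)}{\sinh y}\,dy, \tag{16}$$

where $r=\int_0^xsZ\,dy+O(|x|/|\kappa|)$. The weight $m$ is real, independent of $\kappa$, and lies between two positive constants.

The region $|y|\le\delta$ contributes $O(1/|\kappa|)$ to $r$. Outside it, Eq. (12) gives $sZ=[Z'+O(1)]/(2\kappa\sinh y)$. Integrating the term with $Z'$ by parts and using $|Z|\le C\delta$, we find

$$|r|\le C\,\frac{\ln|\kappa|+|x|}{|\kappa|}. \tag{17}$$

Hence $u$ and $v=wu$ decay exponentially and form an eigenfunction.

After increasing $\eta_*$, Cauchy's estimate gives $|d\nu/d\kappa|\le\frac12$. Relation (10) can then be inverted. The result is an eigenvalue $\Lambda=i\kappa$ that is analytic in a half-plane $\operatorname{Re}A>A_*$, with

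$$\Lambda(A)=i\left[A-\tfrac12+\alpha(0)\right]+O(1/|A|). \tag{18}$$

It remains to show that for large real $A$ no other eigenvalue has $\eta\ge A-1+\alpha(0)$. With $Q=As+\alpha$, system (4) is

$$U'=(\kappa+Q)V-i\beta U,\qquad V'=(\kappa-Q)U+i\beta V.$$

Integrating $(UV^*)'$ over the line gives

$$\int\left[(\kappa+Q)|V|^2+(\kappa^*-Q)|U|^2\right]dx=2i\int\beta UV^*dx. \tag{19}$$

For an eigenvalue in the stated range, the real part shows that $U\ne0$. With $\|U\|_2=1$ it yields $\eta\le A+C$ and

$$A\|V\|_2^2+A\int(1-s)|U|^2dx\le C.$$

The imaginary part then gives $\xi=O(A^{-1/2})$.

Take any sequence of such eigenvalues with $A\to\infty$, allowing $p$ to vary in $\mathcal P$. In the variable $z=A^{1/2}x$, the functions $A^{1/4}V$ are bounded in $L^2$. The functions $A^{-1/4}U$ have unit norm, are bounded in $H^1$, and have uniformly small tails. Along a subsequence they converge in $L^2$, while $\kappa-A-\alpha(0)$ tends to a real number $e\ge-1$. The limit solves

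$$-U_{zz}+z^2U=-2eU.$$

The oscillator levels are $1,3,\dots$, so the limit is the normalized Gaussian up to a phase.

Eigenfunctions of two distinct eigenvalues of one potential satisfy $\int U_1U_2\,dx=\int V_1V_2\,dx$, as follows by differentiating their Wronskian. If both eigenvalues lay in the stated range along a sequence $A\to\infty$, the left side would tend to one in modulus and the right side to zero. This proves the claim after increasing $A_*$.

### C. Exact eigenvalue response

Consider $p$ and $\tilde p$ at the same $\kappa$. We compute $(u\tilde v-v\tilde u)'$ from (11) and integrate over the line:

$$\int u\tilde u\left[\tau\Delta F+\tau\Delta F^*w\tilde w-is\Delta\beta\,(w+\tilde w)\right]dx=\Delta\nu\int s\,u\tilde u\,(1+w\tilde w)\,dx. \tag{20}$$

This identity holds for perturbations of any size. At first order around $p=0$ it gives

$$\delta\lambda=\frac{\int s^{2A-1}(i\alpha-\tau\beta)\,dx}{\int s^{2A}dx},$$

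which agrees with the fundamental RFs of Ref. [6].

Put $g=m\tilde m$. For large $\eta_*$, Eq. (17) implies $|e^{r+\tilde r}-1|\le C|\kappa|^{-3/4}\cosh x$. Together with (15) and (16), this turns (20) into

$$\int s^{2\kappa}g\,\tau\Delta F\,dx=I(\kappa)\Delta\nu(\kappa)+\int s^{2\kappa}\epsilon(x,\kappa)\,dx. \tag{21}$$

Here $I$ is the integral on the right of (20), and $\epsilon$ is analytic in $\kappa$. They satisfy

$$|I|\le C|\kappa|^{-1/2},\qquad |\epsilon|\le C|\kappa|^{-3/4}\left(|\Delta p(x)|+|\Delta\alpha(0)|\right)\cosh x. \tag{22}$$

The bound on $I$ uses (13) with $f=sg$.

### D. Pulse perturbation reconstruction

Fix $X$. In this subsection constants may depend on $P$ and $X$, but not on $\eta$.

In the variable $y=2\ln\cosh x$, $x>0$, the left side of (21) is the Laplace transform $\int_0^\infty e^{-\kappa y}h(y)\,dy$ of the bounded function

$$h=\frac{g(x)\Delta\alpha_0(x)+g(-x)\Delta\alpha_0(-x)}{2\tau(x)}+\frac i2\left[g(x)\Delta\beta(x)-g(-x)\Delta\beta(-x)\right]. \tag{23}$$

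Let $Y=2\ln\cosh X$. Split the last integral in (21) into $E_1$, taken over $|x|\le X$, and $E_2$, taken over $|x|>X$. By (22), $|e^{\kappa Y}E_2|\le C|\kappa|^{-3/4}$, so $e^{\kappa Y}E_2$ belongs to the Hardy space $H^2$ of the half-plane. By the Paley–Wiener theorem, the inverse Laplace transform of $E_2$ vanishes for $y<Y$.

On $(0,Y)$, the function $he^{-\eta y}$ is therefore the inverse Fourier transform of $I\Delta\nu+E_1$ along the line $\operatorname{Re}\kappa=\eta$. Define

$$D=|\Delta\alpha(0)|+\left\|\kappa^{-1/2}\Delta\nu\right\|_{L^{3/2}(d\xi)},\qquad W=\int_{-X}^X|\Delta p|\,s^{2\eta}dx.$$

Since $\|\kappa^{-3/4}\|_{L^{3/2}(d\xi)}=C\eta^{-1/12}$, the Hausdorff–Young inequality gives

$$\|he^{-\eta y}\|_{L^3(0,Y)}\le C\left(D+\eta^{-1/12}W\right).$$

Now $dx=dy/2\tau$, and $1/\tau=(1-e^{-y})^{-1/2}$ lies in $L^{3/2}(0,Y)$. By Hölder's inequality, $\int_0^X|h|s^{2\eta}dx$ obeys the same bound. We take real and imaginary parts in (23), use $\tau\le1$, and replace $\Delta\alpha_0$ by $\Delta\alpha$ at a cost $C|\Delta\alpha(0)|$. The result is

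$$\int_0^X\left|g(x)\Delta p(x)+g(-x)\Delta p^*(-x)\right|s^{2\eta}dx\le C\left(D+\eta^{-1/12}W\right). \tag{24}$$

The same estimate for $-ip$ and $-i\tilde p$ reads

$$\int_0^X\left|g_\perp(x)\Delta p(x)-g_\perp(-x)\Delta p^*(-x)\right|s^{2\eta}dx\le C\left(D_\perp+\eta^{-1/12}W\right). \tag{25}$$

The two linear combinations have determinant $-[g(x)g_\perp(-x)+g(-x)g_\perp(x)]$. The weights are unknown, but they are bounded below by a positive constant, so no cancellation is possible however large $P$ is. Hence $W\le C(D+D_\perp+\eta^{-1/12}W)$. For every sufficiently large $\eta$ the last term can be absorbed, and

$$\int_{-X}^X|\Delta p|\,dx\le C(\cosh X)^{2\eta}\,(D+D_\perp). \tag{26}$$

If $\Delta p=0$ for $x<0$, then (24) alone gives (26) without $D_\perp$. Part (d) therefore follows from the arguments for (a) and (b).

To connect $D$ with the measurements, set $\mu=\tilde{\mathcal A}-\mathcal A=\Delta\alpha(0)+\Delta\nu$. Since $|d\tilde{\mathcal A}/d\kappa|\le\frac32$, for large $\eta$ we have

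$$|\mu(\kappa)|\le\tfrac32\left|\Delta\Lambda(\mathcal A(\kappa))\right|. \tag{27}$$

By (18), $\Delta\Lambda$ is bounded and analytic in $\operatorname{Re}A>A_*$. Under the hypothesis of (a) it vanishes identically, by the identity theorem or by the Blaschke condition. Then $\mu\equiv0$. Letting $\kappa\to\infty$ gives $\Delta\alpha(0)=0$, and so $\Delta\nu\equiv0$. Thus $D=0$, and likewise $D_\perp=0$. Since $X$ is arbitrary, (26) proves (a).

### E. Noise and a finite number of probe pulses

Fix $\eta$ so large that (26) and (27) hold and that $\operatorname{Re}\mathcal A\ge1+\max\mathcal I$ on the line $\operatorname{Re}\kappa=\eta$. Constants may now also depend on $\mathcal I$.

The function $\Delta\Lambda$ is uniformly bounded in a fixed complex neighborhood of $\mathcal I$. It is therefore approximated on $\mathcal I$ by a polynomial of degree $n$ with error $Ce^{-cn}$. If $2n^2\le M-1$, Markov's inequality bounds such a polynomial by twice its maximum over the $M$ nodes. Under the hypothesis of (b), this gives

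$$\sup_{\mathcal I}|\Delta\Lambda|\le\varepsilon_1:=C\left(\varepsilon+e^{-c\sqrt M}\right). \tag{28}$$

We may assume $\varepsilon_1<e^{-1}$, since otherwise (9) is trivial.

The harmonic measure of $\mathcal I$ in the slit half-plane $\{\operatorname{Re}A>A_*\}\setminus\mathcal I$ is positive and harmonic for $\operatorname{Re}A>\max\mathcal I$. By Harnack's inequality it is at least $c/(1+\xi^2)$ at the points $\mathcal A(\eta-i\xi)$. The two-constants theorem and (27) yield

$$|\mu(\eta-i\xi)|\le C\varepsilon_1^{\,c/(1+\xi^2)}.$$

Let $\Xi=(\ln1/\varepsilon_1)^{2/5}$. Then $|\mu|\le C/\Xi$ for $|\xi|\le\Xi$. Taking $\xi=\Xi$ and using (15), we get $|\Delta\alpha(0)|\le C/\Xi$. It follows that $|\Delta\nu|\le C/\max(\Xi,|\xi|)$ on the whole line, and hence

$$D\le C\,\Xi^{-5/6}=C(\ln1/\varepsilon_1)^{-1/3}.$$

The same holds for $D_\perp$, so (26) and (28) prove (b).

For (c), take any $n$ amplitudes in $\mathcal I$. Choose $4n+1$ disjoint smooth bumps in $(0,X)$, of width $X/(4n+1)$ and height $cn^{-3}$. For small $c$, all their combinations with coefficients in $[-1,1]$ belong to $\mathcal P$. On the surface of this cube of coefficients, the values of $\mathbf\Lambda_p-\mathbf\Lambda_{-p}$ at the chosen amplitudes define an odd continuous map into $\mathbb R^{4n}$. By the Borsuk–Ulam theorem it has a zero. Thus some $p$ with $\int|p|\,dx\ge cn^{-4}$ has the same data as $-p$ at these amplitudes.

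Choosing the $M$ measured amplitudes gives the lower bound $cM^{-4}$. Choosing instead $n=\lceil C\ln(1/\varepsilon)\rceil$ Chebyshev nodes gives $|\mathbf\Lambda_p-\mathbf\Lambda_{-p}|\le Ce^{-cn}\le\varepsilon$ on all of $\mathcal I$, and the lower bound $c(\ln1/\varepsilon)^{-4}$. The better of the two examples proves (c) and completes the proof of Theorem 1.

## IV. Reconstruction with probes of a single phase

### A. Formulation of the inverse problem

We now use only the probes $A\operatorname{sech}x$ with $A>0$. The linearized problem loses the entire component $p-p^\sharp$. The exact problem loses only its sign.

**Theorem 2.** *Let $p$ and $\tilde p$ be complex, integrable and compactly supported. Let $\Omega$ be any open disc in the upper half-plane centered at a point $i\eta_0$. Suppose that for all sufficiently large $A$ the pulses $A\operatorname{sech}x+p$ and $A\operatorname{sech}x+\tilde p$ have the same eigenvalues in $\Omega$. Then $\tilde p=p$ or $\tilde p=p^\sharp$ almost everywhere.*

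By (6), the remaining ambiguity cannot be removed. It is absent when both perturbations vanish for $x<0$. If the radius of $\Omega$ is less than $\frac12$, Eq. (31) below shows that $\Omega$ contains at most one eigenvalue for large $A$, so at most one soliton per pulse is recorded.

### B. From eigenvalues to the scattering phase

Let both supports lie in $[-L,L]$. Let $G$ be the matrix that maps $(\phi_1,\phi_2)$ to $(U,V)$, and define

$$N=G\,T_0(0,L)\,T(L,-L)\,T_0(-L,0)\,G^{-1},\qquad \det N=1. \tag{29}$$

For $p=0$, the solutions $\Phi_-$ and $\Phi_+$ at the origin have coordinates $(U_0,V_0)$ and $(-U_0,V_0)$. Since $\det G=2$, Eq. (5) becomes

$$2a=N_{21}U_0^2+(\operatorname{tr}N)\,U_0V_0+N_{12}V_0^2. \tag{30}$$

Thus $a$ is entire in $A$, meromorphic in $\kappa$, and analytic for $\operatorname{Re}\kappa>-\frac12$. The mirror map replaces $T(x,y)$ by $\sigma_1T(-x,-y)\sigma_1$. It therefore replaces $N$ by $\sigma_3N^{-1}\sigma_3$, which exchanges $N_{11}$ and $N_{22}$ and leaves the other entries fixed.

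Let $\operatorname{Re}A\to+\infty$ with $\operatorname{Im}A$ bounded, and let $\kappa$ range over the rectangle

$$\mathcal K=\{-\tfrac14<\operatorname{Re}\kappa<\eta_0+1,\ |\operatorname{Im}\kappa|<1\}.$$

Factor out of (4) the rotation $\exp[J\int_y^x(As+\alpha)]$. The other terms of (4) anticommute with $J$, so they acquire the oscillating factors $\exp(\pm2iA\int s)$. Their primitives tend to zero uniformly by the Riemann–Lebesgue lemma. One integration by parts in the Volterra equation then gives

$$T(x,y)=\exp\left[J\int_y^x(As+\alpha)\right]+o(1).$$

As $G$ commutes with $J$, we obtain $N=e^{\pi\gamma J}+o(1)$, where $\gamma=\pi^{-1}\int\alpha\,dx$.

The reflection and Stirling formulas applied to (7) give

$$(U_0,V_0)=\sqrt{2/\pi}\,\Gamma(k)A^{-\kappa}\left[(\cos\vartheta,\sin\vartheta)+o(1)\right],\qquad \vartheta=\tfrac\pi2(k-A).$$

Substituting in (30), we find, uniformly in $\mathcal K$,

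$$a=\pi^{-1}\Gamma(k)^2A^{-2\kappa}\left[\sin\pi(k-A-\gamma)+o(1)\right]. \tag{31}$$

By Rouché's theorem, for every large integer $j$ the function $a$ has a simple zero

$$A_j(\kappa)=j+\tfrac12-\gamma+\kappa+o(1), \tag{32}$$

which is analytic in $\kappa\in\mathcal K$. The error tends to zero uniformly as $j\to\infty$.

For large $j$, a second use of Rouché's theorem shows that every real $A$ in a fixed small interval around $j+\frac12-\gamma+\eta_0$ equals $A_j(\kappa)$ for some $\kappa$ with $i\kappa\in\Omega$. Such an $i\kappa$ is an eigenvalue for $p$, and hence for $\tilde p$. The analytic function $\tilde a(i\kappa,A_j(\kappa))$ thus has uncountably many zeros and vanishes throughout $\mathcal K$. In particular, $a$ and $\tilde a$ share the zeros (32) for real $\lambda\in(0,1)$.

Fix such a $\lambda$, and put $\bar a(\lambda,A)=[a(\lambda^*,A^*)]^*$. The entire function

$$E(A)=a\,\bar{\tilde a}-\bar a\,\tilde a$$

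vanishes at the points $A_j$ and at their conjugates. For large $j$ these points are all distinct, because $\operatorname{Im}A_j\to-\lambda\ne0$. So $E$ has at least $2R-O(1)$ zeros with $|A|\le R$ and $\operatorname{Re}A>0$.

We next bound the growth of $E$. The scattering matrix has unit determinant and diagonal entries $a,\bar a$. It factors as $S=T_+T(L,-L)T_-$, where $T_\pm$ are the normalized transfer matrices of the two tails and are common to both perturbations. Direct multiplication gives

$$E=(\tilde S^{-1}S)_{11}-(S\tilde S^{-1})_{22}. \tag{33}$$

The factor $T_+$ cancels in the first product, and $T_-$ cancels in the second.

For real $\lambda$, the Hermitian part of the matrix in (4) has norm $s|\operatorname{Im}A|$. Let $\ell=\int_L^\infty s\,dx>0$. Then $T_\pm$ and their inverses have norm at most $e^{\ell|\operatorname{Im}A|}$, while $T(L,-L)$ and its inverse have norm at most $e^{(\pi-2\ell)|\operatorname{Im}A|}$. Consequently

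$$|E(A)|\le2e^{2(\pi-\ell)|\operatorname{Im}A|}. \tag{34}$$

By (C2), a nonzero function with this bound has at most $2(1-\ell/\pi)R+o(R)$ zeros in the same half-disc. Hence $E\equiv0$. By analyticity in $\lambda$,

$$a\,\tilde a^*=a^*\,\tilde a\qquad\text{for all real }\lambda\text{ and }A. \tag{35}$$

### C. From the scattering phase to the perturbation

Fix one real non-integer $A$. By (35), the meromorphic function $\rho=a/\tilde a$ is real on the real $\lambda$ axis. By (8) it tends to one at infinity in the closed upper half-plane, and by Schwarz reflection also in the lower one. So $\rho$ is rational, $\rho=\rho_1/\rho_2$ with real polynomials $\rho_1,\rho_2$.

By (30), the identity $\rho_2a=\rho_1\tilde a$ takes the form

$$f_1+f_2\,\frac{V_0}{U_0}+f_3\,\frac{V_0^2}{U_0^2}=0, \tag{36}$$

where $f_1,f_2,f_3$ are the $(2,1)$ entry, the trace and the $(1,2)$ entry of $\rho_2N-\rho_1\tilde N$. These functions are entire in $\lambda$, of exponential type, and polynomially bounded on the real axis.

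Because $A$ is not an integer, Eq. (7) shows that $V_0/U_0$ has zeros at $k=-A-1-2j$ and poles at $k=-A-2j$, for $j=0,1,\dots$. By (36), $f_1$ vanishes on the first sequence and $f_3$ on the second. Both sequences are arithmetic progressions on the imaginary $\lambda$ axis, so (C1) forces $f_1=f_3=0$. Then $f_2=0$ as well, that is,

$$(N_{12},\ N_{21},\ \operatorname{tr}N)=\rho\,(\tilde N_{12},\ \tilde N_{21},\ \operatorname{tr}\tilde N). \tag{37}$$

Let $d=N_{11}-N_{22}$. From $\det N=1$ we have $d^2+4=(\operatorname{tr}N)^2-4N_{12}N_{21}$, and (37) gives

$$(d-\rho\tilde d)(d+\rho\tilde d)=4(\rho^2-1). \tag{38}$$

For real $\lambda$, the matrix $N$ belongs to $SU(2)$, and by (8) it tends to the identity as $\lambda\to\pm\infty$. So $d$ and $\tilde d$ are purely imaginary on the real axis and tend to zero at both ends.

Suppose that $\rho\not\equiv1$. Since $\rho(\infty)=1$, the right side of (38) is a nonzero rational function. Each factor on the left, multiplied by $\rho_2$, is then an entire function of exponential type with finitely many zeros. By Hadamard's theorem, each factor is a rational function times $e^{b\lambda}$. Being imaginary on the real axis forces $b$ to be real, and decay at both ends forces $b=0$. Hence $d$ and $\tilde d$ are rational and entire, and they tend to zero. They must vanish, which contradicts (38).

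Therefore $\rho\equiv1$ and $\tilde d=\pm d$, with one sign for all $\lambda$. By (37), $\tilde N$ is the matrix of either $p$ or $p^\sharp$. Replacing $p$ by $p^\sharp$ if necessary, we have $\tilde T(L,-L)=T(L,-L)$.

The last step is the standard Liouville argument. For $|x|\le L$ the matrix

$$\Pi=\tilde T(x,-L)\,T(-L,x)=\tilde T(x,L)\,T(L,x)$$

is entire in $\kappa$ and maps each vector $T(x,\pm L)e_j$ to $\tilde T(x,\pm L)e_j$. By (8) it tends to the identity at infinity in both half-planes, so it equals the identity. Thus $\tilde T(x,-L)=T(x,-L)$, and $\tilde p=p$ almost everywhere. This proves Theorem 2.

This subsection used only one amplitude. It therefore also shows that the phase of $a$ on the real axis, for a single probe of non-integer amplitude, determines a compactly supported $p$ up to its mirror image. Like the eigenvalues, this phase is conserved by Eq. (1).

## V. Conclusions

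The sensing scheme of Ref. [6] does not need weak perturbations, one-sided support or asymmetric probes. The fundamental solitons of two even probes in quadrature determine a smooth perturbation of any size on the whole line, with the error bound (9). With one probe phase, the eigenvalues in an arbitrarily small disc centered on the positive imaginary axis determine a compactly supported perturbation up to its mirror image. All these data are independent of the propagation distance.

The results have the following limits.

- We have not computed the threshold $A_*$, so we do not claim that it lies below the amplitudes simulated in Ref. [6]. Uniqueness extends to a lower interval whenever the fundamental eigenvalues can be followed down to it as simple eigenvalues, since they are then analytic in $A$.
- The exponents in parts (b) and (c) of Theorem 1 differ. The logarithmic type of the stability is optimal, but its power is not determined.
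- Theorem 2 uses an unbounded range of amplitudes and gives no error bound. Some localization hypothesis is necessary in it, because $p=0$ and $p=\operatorname{sech}x$ give the same eigenvalues in $\Omega$ for large $A$.

It remains open whether a bounded range of amplitudes with a single probe phase determines every compactly supported perturbation up to its mirror image.
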